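\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\C{\mathbf{C}}
\newcommand\R{\mathbf{R}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\PP{\mathbf{P}}
\newcommand\Aff{\mathbf{A}}
\newcommand\Kbar{\overline{K}}
\newcommand\dlog{d\log}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Abelian threefolds with degree of irrationality four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complex abelian threefold has a dominant rational map of degree~$4$ to $\PP^3$ exactly when it is the cube of an elliptic curve with $j$-invariant $0$ or $1728$. This answers a question of Huang, Jiang and Yang. We also find all abelian varieties of dimension $g\geq3$ which have a dominant rational map of degree $g+1$ to a variety without holomorphic forms: there are three.
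\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In~\cite{AP}, Alzati and Pirola showed that a complex abelian variety $A$ of dimension $g$ satisfies $\irr(A)\geq g+1$. Here the degree of irrationality $\irr(A)$ is the least degree of a dominant rational map $A\dashrightarrow\PP^g$. For surfaces, following~\cite{TY,Chen,Martin,Moretti}, the cases of equality were determined by Huang, Jiang and Yang~\cite{HJY}: they are the surfaces with a polarization of type $(1,d)$ for some $d$ dividing~$6$. Products of two elliptic curves were treated independently by Lee~\cite{Lee}. The authors of~\cite{HJY} ask for a version of their theorem in dimension three. There the only example on record is $E_4^3$, where $E_4=\C/\Z[i]$, whose quotient by the automorphism $i$ is rational~\cite{COT,CT}. For $g\geq3$ one has $\irr(A)\geq(3g+1)/2$ when $A$ is very general~\cite{CMNP}, but the proof is by degeneration and does not apply to a given~$A$. In the other direction, Jacobians satisfy $\irr(A)\leq2^g$ by~\cite{MR}.

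We answer the question here. Put $E_6=\C/\Z[e^{\pi i/3}]$. We show that $E_4^3$ and $E_6^3$ are the only abelian threefolds with $\irr(A)=4$, so that the three-dimensional families of surfaces found in~\cite{HJY} have no counterpart. The method works for all $g\geq3$, and gives $\irr(A)\geq g+2$ for every other $A$, except possibly $E_6^5$. We reduce this last case to the rationality of the quotient of $E_6^5$ by its scalar automorphisms, a known problem (see~\cite{Mellit}) which we do not address.

In Section~\ref{sec2}, we use a map $A\dashrightarrow S$ of degree $g+1$ to realize $A$ as a leaf of a foliation on $S\times\Aff^1$ spanned by commuting vector fields. In Section~\ref{sec3}, we study this foliation along the divisors of $A$, and find that its leaves are algebraic. In Section~\ref{sec4}, we show in Proposition~\ref{periods} that their periods can decay at infinity at only two rates. In Section~\ref{sec5}, we deduce from an $L^2$ estimate that the foliation is homogeneous (Theorem~\ref{euler}). In Section~\ref{sec6}, we treat the homogeneous case, construct a map of degree~$4$ on $E_6^3$, and reach our main results, Theorem~\ref{main} and Corollary~\ref{maincor}.

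Several of the tools are borrowed. The vanishing of traces of holomorphic forms is the basis of~\cite{AP}. Commuting vector fields with a spectral parameter, and critical values as coordinates, are familiar from dispersionless integrable systems~\cite{GT}. The form in Proposition~\ref{fieldZ} is a relative of the adjoint forms of~\cite{CP}. Sections of elliptic surfaces with $j=0$, which lie behind our example, are used in~\cite{Mellit} to study quotients of powers of~$E_6$.

\section{The foliation attached to a map of minimal degree}
\label{sec2}

The purpose of this section is to describe a map of degree $g+1$ by a polynomial in one variable (Proposition~\ref{pencil}), and to obtain a foliation from it (Proposition~\ref{lax}).

\subsection*{Preliminaries}
A differential form over a function field is called \emph{holomorphic} if it is regular on a smooth projective model. Traces of holomorphic forms are holomorphic. We say that a field or a variety \emph{has no holomorphic forms} if all those of positive degree vanish.

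Fix an abelian variety $A$ of dimension $g\geq3$, with Lie algebra $V$ and function field $L$, and put $n=g+1$. Let $K=\C(S)$ be a subfield with $[L:K]=n$ and with no holomorphic forms. The embeddings of $L$ in $\Kbar$ give points $x_1,\dots,x_n\in A(\Kbar)$; we identify $L$ with its image under the first. Each $dx_i$ is a $V$-valued $1$-form, which we view as an isomorphism from $T=\operatorname{Der}_\C(\Kbar)$ to $V\otimes\Kbar$. Taking traces gives $\sum_i\wedge^kdx_i=0$ for $1\leq k\leq g$. Hence
\begin{equation}\label{trace}
\sum_{i=1}^n\det(1+dx_i\circ P)=n
\qquad\text{for all linear } P:V\otimes\Kbar\to T.
\end{equation}

\begin{proposition}\label{pencil}
There are a generator $s$ of $L/K$ of trace zero, with conjugates $s_i$, a $V$-valued $1$-form $\theta$ over $K$, and $Q\in\End(V)\otimes K$, such that
\[
dx_i=(s_i-Q)^{-1}\theta,\qquad \det(t-Q)=F'(t)/n,
\]
where $F(t)=\prod_i(t-s_i)$.
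\end{proposition}
\begin{proof}
Put $N_i=(dx_i)^{-1}$. By~\eqref{trace}, there cannot be nonzero vectors $v_1,\dots,v_n$ and a linear map $P$ with $Pv_k=-N_kv_k$ for all~$k$.

If $(N_i-N_j)v=0$ with $i\neq j$ and $v\neq0$, take $v_i=v_j=v$ and let the other $g-1$ vectors complete a basis. This contradiction shows that $N_i-N_j$ is invertible. Next let $i,j,k$ be distinct, and suppose that $v\neq0$ is not an eigenvector of $C=(N_j-N_k)^{-1}(N_i-N_k)$. Take $v_i=v$, $v_j=-Cv$ and $v_k=-v_i-v_j$. Then $N_iv_i+N_jv_j+N_kv_k=0$, so $P$ can be defined on the plane of these vectors. Letting the other $g-2$ vectors complete a basis, we again have a contradiction. So $C$ is a scalar, and the $N_i$ are distinct points of an affine line with invertible direction. This line is defined over~$K$. Parametrizing it from the centroid gives $N_i=\theta^{-1}(s_i-Q)$.

Now take $P=\theta^{-1}(Q+u)$ in~\eqref{trace}, with $u$ a scalar, to get $\sum_i(s_i+u)^g/\det(s_i-Q)=n$. Since also $\sum_i(s_i+u)^g/F'(s_i)=1$ for all $u$, we have $\det(s_i-Q)=F'(s_i)/n$ for all~$i$. This proves the last formula.
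\end{proof}

On $Y=S\times\Aff^1$, with coordinate $t$ on the second factor, define
\[
\omega=\omega(t)=(t-Q)^{-1}\theta.
\]
The hypersurface $F(t)=0$ is birational to $A$, and $\omega$ restricts to $dx$ on it. Lagrange interpolation of $\adj(t-Q)$, and the relation $\sum dx_i=0$, give
\begin{equation}\label{interp}
\omega(t)=\frac{\sum_i\omega(s_i)/(t-s_i)}{\sum_i1/(t-s_i)},
\qquad
\theta=\frac1n\sum_is_i\,\omega(s_i).
\end{equation}
Cramer's rule gives
\begin{equation}\label{minors}
\tfrac1nF'(t)\wedge^{g-1}\omega(t)=t\wedge^{g-1}\theta+(\text{a term independent of }t).
\end{equation}

\subsection*{Commuting vector fields}
For $v\in V$, put $\partial_v=\theta^{-1}v$ and $\xi^v(t)=\theta^{-1}(t-Q)v$.

\begin{proposition}\label{lax}
There is a polynomial $\eta(t)$ of degree at most $2$, with coefficients in $V^*\otimes K$, such that the vector fields $\Xi^v=\xi^v(t)+\eta(t)(v)\,\partial_t$ on $Y$ commute. They span the kernel of $dF-F\gamma$, for a closed $1$-form $\gamma$ over~$K$.
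\end{proposition}
\begin{proof}
For each $i$, the fields $\xi^v(s_i)$ correspond to the invariant vector fields on $A$, and so commute. With $\eta_i(v)=ds_i(\xi^v(s_i))$, this says that the bracket at fixed $t$ satisfies
\[
[\xi^v(t),\xi^u(t)]_{t=s_i}=\eta_i(u)\partial_v-\eta_i(v)\partial_u.
\]
The bracket is quadratic in $t$, and the right side depends linearly and injectively on~$\eta_i$. So there is a unique $\eta(t)$ of degree at most $2$ with
\begin{equation}\label{bracket}
[\xi^v(t),\xi^u(t)]=\eta(t)(u)\partial_v-\eta(t)(v)\partial_u,
\end{equation}
and $\eta(s_i)=\eta_i$. Thus $[\Xi^v,\Xi^u]$ is $\partial_t$ times a polynomial of degree at most~$3$. The $\Xi^v$ are tangent to the $n\geq4$ hypersurfaces $t=s_i$, so this polynomial vanishes.

Tangency also gives $\Xi^vF=c(t)(v)F$, with $c(t)$ of degree at most~$1$. Substituting $\adj(t-Q)v$ for $v$ makes the left side divisible by~$F'$. As $F$ and $F'$ are coprime, $c(t)(t-Q)^{-1}$ is a polynomial in $t$, necessarily constant. Call it $\gamma\circ\theta^{-1}$. Then $dF-F\gamma$ kills every~$\Xi^v$. Integrability gives $d\gamma\wedge(dF-F\gamma)=0$, and the terms involving $dt$ give $d\gamma=0$.
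\end{proof}

We have $\omega(\Xi^v)=v$. So for $\beta\in V^*\otimes K$,
\begin{equation}\label{closed}
d(\beta\omega)(\Xi^v,\Xi^u)=\xi^v(t)\beta(u)-\xi^u(t)\beta(v),
\end{equation}
which has degree at most $1$ in~$t$. In particular $\omega$ is closed along the leaves.

We may multiply $t,s,\theta,Q$ by a common factor $\lambda\in\Kbar{}^*$. This preserves $\omega$ and the $\Xi^v$, and adds $n\dlog\lambda$ to~$\gamma$. We call the data \emph{normalized} if $\gamma=0$. In that case the leaves are the level sets of $w=F(t)$. Comparing degrees in $\Xi^vF=0$ shows that $\eta$ is independent of $t$, and so
\begin{equation}\label{normalized}
dw=F'(t)(dt-\eta\omega),\qquad d\theta=0,
\end{equation}
the second by~\eqref{bracket}. By~\eqref{closed}, $\beta\theta$ is then closed whenever $\beta\omega$ is closed along the leaves. Also, \eqref{interp} remains valid for the roots of $F-w_0$, for any $w_0\in\C$ for which they are distinct.

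\section{Behaviour along the divisors of $A$}
\label{sec3}

We show in Proposition~\ref{types} that $A$ has only two kinds of prime divisor. It will follow that the data can be normalized, and that $L/K$ is cyclic if the second kind does not occur.

\subsection*{Valuations and discs}
Let $\nu$ be a valuation of $\Kbar$ which is divisorial on~$K$. Choose $f\in\Kbar$ with $\nu(f)=1$, and units $y_2,\dots,y_g\in K$ with algebraically independent residues. Elements of $\Kbar$ have Puiseux expansions in $f$, with coefficients algebraic in the~$y_k$. We measure a form by its coefficients in the frame $\dlog f,dy_2,\dots,dy_g$. The symbols $O$ and $o$ refer to $\nu$, or equivalently to size near a general point of the divisor. A holomorphic $1$-form $\alpha$ is $O(1)$. Its reduction $\bar\alpha$ has no $\dlog f$ term, and is its restriction to the divisor.

A \emph{disc} $\Delta=\{t:\nu(t-t_0)\geq\nu(\rho)\}$ has a coordinate $\tau=(t-t_0)/\rho$ and a Gauss valuation $\nu_\Delta$ on $\Kbar(t)$, for which we add $d\tau$ to the frame. Suppose that $\Delta$ contains a root of $F$, and write $\tau_i$ for the coordinates of the roots in~$\Delta$. The leading terms of $F$ and $F'$ are proportional to $\bar F=\prod(\tau-\bar\tau_i)$ and~$\bar F'$. We call $\Delta$ \emph{neutral} if $\gamma=O(1)$ and the coefficient of $\dlog f$ in $\bar\gamma$ is $\nu_\Delta(F)$. At most one disc containing a given root is neutral.

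\begin{lemma}\label{mean}
Suppose that $\alpha=\beta\omega$ is closed along the leaves and that the forms $\alpha_i=\alpha(s_i)$ are holomorphic. If $\Delta$ contains a root of $F$, then $\nu_\Delta(\alpha)\geq0$, with reduction
\[
\bar\alpha(\tau)=\frac{\sum_{s_i\in\Delta}\bar\alpha_i/(\tau-\bar\tau_i)}{\sum_{s_i\in\Delta}1/(\tau-\bar\tau_i)}.
\]
If $\Delta$ is not neutral, this is independent of~$\tau$. Hence, as a disc about a root grows, the mean of the $\bar\alpha_i$ over the roots in it can change only on reaching a neutral disc.
\end{lemma}
\begin{proof}
The formula follows from~\eqref{interp}. So does the fact that $d\alpha$ is $O(1)$, with reduction $d\tau\wedge\partial_\tau\bar\alpha$ plus terms in $dy_k\wedge dy_l$.

Put $\Gamma=\dlog F-\gamma$, so that $d\alpha\wedge\Gamma=0$. Let $c$ be the coefficient of $\dlog f$ in $\Gamma$, and suppose that $\Delta$ is not neutral. If $\gamma=O(1)$, then $c$ is a unit. Otherwise the leading term of the closed form $\gamma$ is a multiple of $\dlog f$. In both cases $\Gamma/c=O(1)$. The terms in $\dlog f\wedge d\tau$ of the reduction of $d\alpha\wedge\Gamma/c$ give $\partial_\tau\bar\alpha=0$.

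Finally, $\bar\alpha(\infty)$ is the mean over $\Delta$, while $\bar\alpha(\bar\tau_i)$ is the mean over a slightly smaller disc about~$s_i$.
\end{proof}

\begin{proposition}\label{types}
Let $D$ be a prime divisor of $A$, and let $\nu$ extend $\operatorname{ord}_D$. There is a neutral disc $\Delta$ about $s_1$. It contains $g$ or $n$ roots of $F$, and its radius has integral valuation. The form $\gamma$ has at most a simple pole along $D$, with integral residue.

Suppose that $\Delta$ contains only $s_1,\dots,s_g$. Then $s_n$ lies in the completion of $K$, the reduction of $dx_n$ is zero, and the residue field of $\nu|_K$ is ruled.
\end{proposition}
\begin{proof}
The mean of the reductions of the $dx_i$ over a small disc about $s_1$ is $dx_1|_D$, which has rank $g-1$. Over a large disc it is zero. So there is a neutral disc $\Delta$, on which $\bar\omega(\infty)=0$ and $\wedge^{g-1}\bar\omega\neq0$. Say that $\Delta$ contains $e$ roots, and that $\bar\omega$ vanishes to order $k$ at infinity. By~\eqref{minors}, $\bar F'\wedge^{g-1}\bar\omega$ is a nonzero polynomial. Hence
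\[
(g-1)k\leq e-1\leq g.
\]
As $g\geq3$, we get $k=1$ and $e\geq g$.

Centre $\Delta$ at~$s_1$. Since $\omega$ is a rational function of $t-s_1$ over $L$, its reduction is a function of $\tau^l$, where $l$ is the denominator of~$\nu(\rho)$. So $k=1$ forces $\nu(\rho)\in\Z$. If $e=n$, the residue of $\gamma$ is $n\nu(\rho)$.

If $e=g$, then $s_n$ is fixed by the decomposition group of $\nu$, and so lies in the completion of~$K$. The residue $g\nu(\rho)+\nu(s_1-s_n)$ is therefore an integer. The reductions of the $dx_i$ sum to zero both over $i\leq g$ and over $i\leq n$, so that of $dx_n$ vanishes. Thus the valuation of $L$ given by its $n$th embedding is centred at a point of $A$, and it has the same residue field as~$\nu|_K$. Exceptional divisors over smooth varieties are ruled, by Abhyankar's theorem~\cite[VI.1.2]{Kollar}.
\end{proof}

We call $D$ \emph{polar} if $\Delta$ contains exactly $g$ roots.

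\subsection*{Normalizing the data}
Locally on $A$, the form $\gamma$ is an integral combination of logarithmic differentials plus a holomorphic form. So on a smooth projective model of $K$ it has simple poles with rational residues. Since that model has no holomorphic $1$-forms, $\gamma=\dlog\Phi$, where some power of $\Phi$ lies in~$K$. From now on we rescale by $\lambda=\Phi^{-1/n}$, so that the data are normalized, and we write $K(\lambda)=\C(S')$.

If $D$ is not polar, then $\operatorname{ord}_D\Phi\in n\Z$, so $\lambda$ is unramified along $D$, and all the $s_i$ are now~$O(1)$. By~\eqref{interp}, $\theta$ is regular at a general point of~$D$. So are $s$, $s-Q=\theta\circ(dx)^{-1}$ and $\eta=ds\circ(dx)^{-1}$.

\begin{proposition}\label{cyclic}
If there is no polar divisor, then $A\cong E_4^3$ or $A\cong E_6^5$, and $K$ is the field of invariants of the scalar automorphisms, for a suitable origin.
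\end{proposition}
\begin{proof}
Each coefficient of $F$ has a power which is a regular function on $A$, so the $s_i$ are constants. The Galois group of $\Kbar/K$ permutes the $s_i/\lambda$ transitively, and multiplies $\lambda$ by roots of unity. So $L/K$ is cyclic and $F=t^n-c$. In particular $Q$ is nilpotent. A generator of the Galois group is an automorphism of $A$, whose linear part $(s_i-Q)^{-1}(s_1-Q)$ has finite order and a single eigenvalue. It is therefore a scalar, a primitive $n$th root of unity. Since it preserves a lattice, $n$ is $4$ or $6$, and the lattice is free over $\Z[i]$ or $\Z[e^{\pi i/3}]$.
\end{proof}

\begin{lemma}\label{cover}
If there is a polar divisor, then $L(\Phi)$ is the function field of an \'etale cover of $A$, it has degree $n$ over $K(\Phi)$, and $K(\Phi)$ has no holomorphic forms.
\end{lemma}
\begin{proof}
The cover is \'etale because the residues of $\gamma$ on $A$ are integers. Suppose that there is a field strictly between $K$ and $L$. It divides the embeddings of $L$ into blocks. The sum of the $dx_j$ over a block is holomorphic on $A$, so there is a constant matrix $C$ such that this sum equals $C\,dx_i$ for every $i$ in the block. Differences of the $dx_i$ are invertible, so $C=0$. Thus $\sum_j(s_j-Q)^{-1}=0$, and every root of $F'$ is a critical point of $\prod_j(t-s_j)$, with $j$ running over the block. At a polar divisor, take a block not containing~$n$. Then all $g$ roots of $F'$ lie in $\Delta$, whereas $\deg\bar F'=g-1$.

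So there is no such field. Nor is $L/K$ Galois, since the reductions of $dx_1$ and $dx_n$ have different ranks. Hence $L$ is linearly disjoint from the cyclic extension~$K(\Phi)$. A holomorphic form over $K(\Phi)$ pulls back to an invariant form on the cover. The trace of the latter vanishes because $\sum\wedge^kdx_i=0$.
\end{proof}

Until Proposition~\ref{polarcase}, we assume that there is a polar divisor, and we use Lemma~\ref{cover} to assume that $\Phi\in K$.

\subsection*{Expansions at a polar divisor}
Let $D$ be polar, put $a=s_1-s_n$, and write $\nu(a)=-m$. The positive integer $j=\nu(\rho)-\nu(a)$ is unaffected by rescaling, and neutrality now says that $\nu(a)+g\nu(\rho)=0$. Hence
\begin{equation}\label{mj}
mn=jg.
\end{equation}
We take $f=a^{-1/m}$ and $\rho=f^{m/g}$, so that $a\rho^g=1$ and $\rho=af^j$. Write $\theta=\theta_1\dlog f+\sum_{k\geq2}\theta_k\,dy_k$.

\begin{lemma}\label{expansion}
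We have $ds_i=da/n+O(\rho)$ for $i\leq g$, and $\theta_1=O(af)$, and $\theta_k=O(\rho)$ for $k\geq2$. If $\bar\theta$ is the reduction of $\rho^{-1}\sum_{k\geq2}\theta_k\,dy_k$, then
\[
\bar F'\wedge^{g-1}\bar\omega=g\wedge^{g-1}\bar\theta\neq0.
\]
\end{lemma}
\begin{proof}
The first claim follows from $\sum s_i=0$. Put $\vartheta=\sum_{i\leq g}\tau_i\,dx_i$, where $s_i=s_1+\rho\tau_i$. By~\eqref{interp}, $n\theta=\rho\vartheta-a\,dx_n$. The form $dx_n$ is holomorphic and is defined over the completion of $L$, so its $\dlog f$ coefficient is~$O(f)$. This bounds~$\theta_1$.

The $\dlog f\wedge dy_k$ terms in $d\theta=0$ give $a(dx_n)_k=-\rho\vartheta_k/g+o(\rho)$. So $\theta_k=\rho\vartheta_k/g+o(\rho)$. By Lemma~\ref{mean}, $\bar\omega=\bar\theta/\tau+O(\tau^{-2})$ at infinity. The nonzero polynomial $\bar F'\wedge^{g-1}\bar\omega$ therefore has the limit $g\wedge^{g-1}\bar\theta$ at infinity, and is equal to it.
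\end{proof}

\section{Periods of the leaves}
\label{sec4}

In this section we find all holomorphic $1$-forms on a general leaf, and then bound the monodromy at infinity.

Since $\Phi\in K$, the function $w$ is rational on~$Y$. Its general fibre is irreducible, because the fibre over $0$ has just one component dominating $S$, with multiplicity one. We call this component $X_0$, and identify it birationally with~$A$. Choose a smooth projective model of $Y$ on which $w$ is a morphism, and which agrees with $S\times\PP^1$ over a dense open subset of~$S$. Let $U\subset\C\setminus\{0\}$ be a cofinite set over which the fibres $X_w$ are smooth and have degree $n$ over~$S$. We shrink $U$ when necessary.

\subsection*{Holomorphic forms on the leaves}
Let $W$ be the complex vector space of those $\beta\in V^*\otimes K$ for which $\beta\omega$ is holomorphic on the general fibre.

\begin{lemma}\label{transfer}
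Let $w_0\in U\cup\{0\}$, and suppose that $\beta\omega$ is holomorphic on~$X_{w_0}$. Then $\beta\in W$. Moreover, as a relative logarithmic form, $\beta\omega$ vanishes along every divisor over $w=\infty$, on every model. In particular $V^*\subset W$.
\end{lemma}
\begin{proof}
The expression~\eqref{closed} vanishes at the roots of $F-w_0$, hence identically. So Lemma~\ref{mean} applies to $\beta\omega$, with $F-w_0$ in place of~$F$. Let $\mu$ be a divisor on a model of $Y$, on which $w$ is nonconstant or infinite.

Suppose first that $\mu$ dominates~$S$. If it is $t=\infty$, then $\beta\omega$ vanishes along it. Otherwise $dw\neq0$ at its general point. Contracting $\det\theta\wedge dt$ with the $\Xi^v$, for $v$ in a basis of $V$, gives $\pm dw/n$. So the $\Xi^v$ span the tangent spaces to the fibres there, and $\beta\omega$ is regular as a relative form, because $\beta\omega(\Xi^v)=\beta(v)$.

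In the remaining case, $\mu$ is given by $\nu_\Delta$ for some $\nu$ and~$\Delta$. Let $\Delta^*$ be the smallest disc containing $\Delta$ and a root of $F-w_0$, and let $\tau$ be its coordinate. Take a smooth model $S^*$ of a large finite extension of $K$, on which $\nu$ is given by a divisor~$\Sigma$. Then $\mu$ has a centre on $S^*\times\Aff^1_\tau$ which dominates~$\Sigma$. At the generic point of this centre, $w-w_0$ is a unit times a power of an equation of~$\Sigma$. Either $w$ is regular and nonconstant on the centre, or the power is negative. So the sheaf of relative forms, logarithmic in the second case, is locally free there.

Apart from $\Sigma\times\Aff^1$, the divisors through the centre dominate $S$, and $w$ is nonconstant on them. Thus $\beta\omega$ is regular along them. It is regular along $\Sigma\times\Aff^1$ by Lemma~\ref{mean}. Hence it is regular at the centre, and along~$\mu$. If $w$ is infinite on $\mu$, then neither $\Delta^*$ nor any larger disc is neutral. The reduction on $\Delta^*$ is then the mean over all the roots, which is zero because traces vanish. So $\beta\omega$ vanishes along $\Sigma\times\Aff^1$, and hence along~$\mu$.
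\end{proof}

\begin{proposition}\label{allforms}
For $w\in U$, the map $\beta\mapsto\beta\omega$ is an isomorphism from $W$ to $H^0(X_w,\Omega^1)$.
\end{proposition}
\begin{proof}
The map is injective wherever it is defined. So $W$ has finite dimension, and we may assume that the map is defined for all $w\in U$.

Let $\alpha$ be holomorphic on $X_w$. Write its conjugates as $\beta_i\omega(t_i)$, where the $t_i$ are the roots of $F-w$. Identity~\eqref{trace} holds for the conjugates of the holomorphic $V$-valued form $\omega+\epsilon v\alpha$, for all $v\in V$ and $\epsilon\in\C$. Differentiate it at $\epsilon=0$, and cancel a general $P$, to get
\[
\sum_i\beta_i\,\omega(t_i)\adj(1+P\omega(t_i))=0.
\]
For $P=\theta^{-1}(Q+C)$, this becomes $\sum_i\beta_i\adj(t_i+C)/F'(t_i)=0$. Letting $C$ run over diagonal matrices, we find that $\sum_i\beta_it_i^k/F'(t_i)=0$ for $0\leq k\leq n-2$. So all the $\beta_i$ are equal. Their common value is defined over $K$, and lies in $W$ by Lemma~\ref{transfer}.
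\end{proof}

\subsection*{The monodromy at infinity}
Let $\mathcal A\to U$ be the family of Albanese varieties of the~$X_w$. Their Lie algebras are identified with $W^*$, and integration gives a multivalued family of real isomorphisms $\Pi(w):H_1(X_w,\R)\to W^*$.

\begin{proposition}\label{periods}
The family $\mathcal A$ has potentially good reduction at infinity. There are a diagonalizable endomorphism $r$ of $W^*$, with eigenvalues in $\{1/6,1/4\}\cap(0,1/n]$, and a real isomorphism $\Pi_0$, such that as $w\to\infty$,
\begin{equation}\label{decay}
\Pi=w^{-r}\Pi_0+O(|w|^{-3/4}),\qquad w\Pi'+r\Pi=O(|w|^{-3/4}).
\end{equation}
\end{proposition}
\begin{proof}
Take a semistable model after a base change $w=q^{-N}$. By~\cite{Steenbrink}, the direct image of its sheaf of relative logarithmic $1$-forms is the canonical extension of the Hodge bundle. Its fibre at $q=0$ is the Hodge subspace $\mathcal F$ of the limit mixed Hodge structure on~$H^1$. The deck group acts on this limit through the semisimple part of the monodromy.

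For $0\neq\beta\in W$, let the section $\beta\omega$ vanish to order $Nr(\beta)$ at $q=0$. Then $r(\beta)>0$ by Lemma~\ref{transfer}. Also $r(\beta)\leq1/n$, because along the divisor $t=\infty$ the form $\beta\omega$ has a simple zero, while $w$ has a pole of order~$n$. Filter $W$ by~$r(\beta)$. Taking leading terms embeds the graded pieces in distinct eigenspaces of $\mathcal F$, and they fill $\mathcal F$ by Proposition~\ref{allforms}. So, with a suitable orientation, the eigenvalues on $\mathcal F$ are the $e^{2\pi ir(\beta)}$. By duality, those on $H^1/\mathcal F$ are their inverses.

The set of all eigenvalues is Galois stable. For $l\geq3$ other than $4$ and $6$, some primitive $l$th root of unity has negative real part. As $0<r(\beta)\leq1/4$, it follows that $r(\beta)\in\{1/6,1/4\}$. The weight two quotient of the limit is rational and is a quotient of $\mathcal F$, on which no two eigenvalues are conjugate and none is real. So it is zero, and the reduction is potentially good.

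The periods are therefore Puiseux series in $1/w$, whose exponents are positive and lie in $\{\pm1/6,\pm1/4\}+\Z$. The coefficients of $w^{-1/6}$ and $w^{-1/4}$ identify $W$ with the sum of the two eigenspaces which make up~$\mathcal F$. This decomposition defines $r$, and gives~\eqref{decay}.
\end{proof}

\section{An Euler relation}
\label{sec5}

We now construct a vector field on $S$ for which $F$ is homogeneous, up to an additive constant; the result is Theorem~\ref{euler}. Write $\omega^W$ and $\theta^W$ for the $W^*$-valued forms with components $\beta\omega$ and~$\beta\theta$. The letter $y$ denotes a point of a sufficiently small Zariski open subset of $S'$, and $C$ denotes constants independent of~$y$.

\subsection*{Betti coordinates}
A multisection of degree $l$ of the family $X_w$ gives a map to $\mathcal A$ which is $l$ times an Albanese map on each fibre. Let $x$ be $1/l$ times a local logarithm of this map, so that $dx=\omega^W$ along the fibres. Write $x=\Pi(w)b$, with $b\in H_1(X_w,\R)$. Then
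\[
\Lambda=\Pi\,db=dx-\Pi'b\,dw
\]
is a single-valued smooth $(1,0)$-form over~$U$. Away from $F'(t)=0$, we have
\[
\Lambda=\omega^W+p\,dw,\qquad\text{where } p=\frac{\Pi\,\partial_tb}{F'}=\frac{\partial_tx}{F'}-\Pi'b.
\]

\begin{lemma}\label{zeta}
As $t\to\infty$, we have $wp=-\zeta(y)/t+O(t^{-2})$, where $\zeta/\lambda\in W^*\otimes K$ and $d\zeta=(1/n-r)\theta^W$.
\end{lemma}
\begin{proof}
After base change, $\mathcal A$ extends to an abelian scheme at infinity, and our map to it extends across $t=\infty$. So $b$ has a limit $b_\infty(y)$, smooth in~$y$. The function $x-\Pi b_\infty=\Pi(b-b_\infty)$ is holomorphic and single-valued for large $t$, and tends to zero. Write it as $z_0(y)/t+O(t^{-2})$. By~\eqref{decay},
\[
wp=\frac{F}{F'}\,\partial_t(x-\Pi b_\infty)-w\Pi'(b-b_\infty)
=-\frac{(1/n-r)z_0}{t}+O(t^{-2}).
\]
Thus $\zeta=(1/n-r)z_0$. Differentiating $x$ along the leaves, on which $dt=\eta\omega=O(1/t)$, gives
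\begin{equation}\label{primitive}
\theta^W=dz_0+\lim_{t\to\infty}tw^{-r}\Pi_0\,db_\infty.
\end{equation}
On an eigenspace with $r<1/n$, the limit can exist only if $\Pi_0\,db_\infty=0$. This gives the formula for~$d\zeta$. The function $\zeta$ is single-valued and has a rational differential, so it is rational on~$S'$. Finally $\zeta=-\lim twp$ transforms like $\lambda$ under the Galois group of~$S'/S$.
\end{proof}

Choose a smooth function $\kappa:\C\to\C$ which vanishes near $\C\setminus U$ and equals $w$ for large~$w$. Choose a continuous $\psi\geq0$ which vanishes near $\C\setminus U$, is positive on the support of $\kappa$, and equals $|w|^{-3/4}$ for large~$w$. Writing $d^2t$ for area measure, put
\[
\delta(y)=\frac1\pi\int_\C\partial_{\bar t}\bigl(\kappa(F)p\bigr)\,d^2t,
\qquad
\varepsilon(y)^2=\int_\C\psi(F)^2\,d^2t.
\]
The derivative is taken pointwise, away from the zeros of~$F'$.

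\begin{lemma}\label{estimates}
\textup{(i)} We have $|\delta|\leq C\varepsilon$.

\textup{(ii)} Let $\mathcal D$ be $Y$, or a divisor on a model of a finite cover of $Y$ on which $w$ is nonconstant, and put $k=\dim\mathcal D-1$. Then
\[
\int_{\mathcal D}\psi(w)^2\,\bigl|(\wedge^k\omega^W)\wedge dw\bigr|^2<\infty.
\]
\end{lemma}
\begin{proof}
Pass to a finite cover of the $w$-line over which $\mathcal A$ has good reduction at infinity. Over the support of $\psi$ together with infinity, the total space is compact. There any smooth $(l,l)$-form is bounded by a multiple of the $l$th power of a Fubini--Study form. So its integrals over the $l$-dimensional members of an algebraic family are bounded.

For the lines $\{y\}\times\PP^1$, this gives $\int_{\psi(F)>0}|\partial_tb|^2\,d^2t\leq C$, for a norm on $H_1$ which is flat near infinity. Now $\Pi\,\partial_{\bar t}b=0$, so
\[
\partial_{\bar t}\bigl(\kappa(F)p\bigr)
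=\kappa_{\bar w}\,\frac{\overline{F'}}{F'}\,\Pi\,\partial_tb
-\frac{\kappa}{w}\,(w\Pi'+r\Pi)\,\partial_{\bar t}b.
\]
By~\eqref{decay}, this is at most $C\psi(F)|\partial_tb|$, and (i) follows from the Cauchy--Schwarz inequality.

The components of $w^r\omega^W$ are pulled back from invariant forms on the extended family, and all eigenvalues of $r$ are at least~$1/6$. So for $w$ in the support of $\psi$, the integral of $|\wedge^k\omega^W|^2$ over the fibre $\mathcal D_w$ is at most $C(1+|w|)^{-k/3}$. Since $k\geq g-1\geq2$, we have $3/2+k/3>2$, and (ii) follows.
\end{proof}

\subsection*{The vector field}
We shall use Stokes' theorem in the following form. If $G$ is smooth on $\C$, with $\partial_{\bar t}G$ integrable and $G=c_0+c_1/t+O(t^{-2})$ at infinity, then $c_1=\pi^{-1}\int\partial_{\bar t}G\,d^2t$.

\begin{proposition}\label{fieldZ}
There is a rational vector field $Z$ on $S$ with $\theta^W(Z)=\zeta$.
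\end{proposition}
\begin{proof}
Suppose that $\beta\in W$ kills the image of $\theta^W$ at~$y$. Along the line over $y$ we have $\beta\omega=0$, so $\langle\beta,\Lambda\rangle=\langle\beta,p\rangle\,dw$. As $dw\neq0$ over $U$, the function $\kappa(F)\langle\beta,p\rangle$ is smooth in~$t$. Stokes' theorem gives $\langle\beta,\zeta+\delta\rangle=0$. So $\zeta+\delta$ lies in the image of~$\theta^W$.

Consider the $g$-form $\zeta\wedge(\wedge^g\theta^W)$, with values in $\wedge^nW^*$. It is a rational form on $S$, since $\lambda^n\in K$. By the above, it is bounded by $C\varepsilon|\wedge^g\theta^W|$. We have $n(\wedge^g\theta^W)\wedge dt=(\wedge^g\omega^W)\wedge dw$, so Lemma~\ref{estimates}(ii) shows that it is square integrable. It is therefore holomorphic, and so zero. Thus $\zeta$ lies in the image of~$\theta^W$.
\end{proof}

\begin{theorem}\label{euler}
There is a constant $w_1$ such that the vector field $\mathcal Z=Z+(t/n)\partial_t$ satisfies $\mathcal ZF=F-w_1$.
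\end{theorem}
\begin{proof}
The polynomial $\Psi(t)=\mathcal ZF-F$ has degree less than $n$, and $\Psi(s)\in L$. It is enough to show that $\Psi(s)$ has no pole on~$A$. In this proof, $\zeta,\delta,p,\Lambda$ stand for their images under $W^*\to V$. By~\eqref{normalized},
\begin{equation}\label{Psi}
\Psi(s_i)=F'(s_i)\bigl(s_i/n-\eta(s_i-Q)^{-1}\zeta\bigr).
\end{equation}
Along a divisor which is not polar, $s$, $\eta$ and $F'(s)(s-Q)^{-1}=n\adj(s-Q)$ are regular. So is $\theta^W$, by~\eqref{interp} for the roots of $F-w_0$ with $w_0\in U$. Hence $\zeta$ and $\Psi(s)$ are regular.

For polar divisors we need an integral formula. The forms $\Lambda$ and $dw$ are a smooth coframe over $U$, since their wedge product is $n\det\theta\wedge dt$. On the vector field dual to $dw$, the forms $\theta$ and $dt$ take the values $-(t-Q)p$ and $1/F'-\eta p$. These two functions are therefore smooth. It follows that
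\[
G_i=\eta(s_i-Q)^{-1}p+\frac1{(t-s_i)F'}
=\frac{\eta(s_i-Q)^{-1}(t-Q)p+1/F'-\eta p}{t-s_i}
\]
is smooth where $F(t)\in U$. By Lemma~\ref{zeta} and~\eqref{Psi}, the coefficient of $1/t$ in $\kappa(F)G_i$ at infinity is $\Psi(s_i)/F'(s_i)$. Stokes' theorem gives
\[
\frac{\Psi(s_i)}{F'(s_i)}=\eta(s_i-Q)^{-1}\delta+J_i,
\qquad
|J_i|\leq C\int_{|F|\leq C}\frac{d^2t}{|t-s_i|}.
\]
Now $\eta(s_i-Q)^{-1}\theta=ds_i$ and $F'(s_i)\det(dx_i)=n\det\theta$. Writing $\iota$ for contraction with the vector $\theta^{-1}\delta$, we obtain
\begin{equation}\label{integralformula}
\Psi(s_i)\det(dx_i)=n\,ds_i\wedge\iota\det\theta+J_iF'(s_i)\det(dx_i).
\end{equation}

Let $D$ be polar, and use the notation of Lemma~\ref{expansion}. Let $y$ approach a general point of the corresponding divisor $\Sigma$ on a model of a large Galois extension of~$K$. We have
\[
F(s_1+\rho\tau)=(1+\rho\tau/a)\prod_{i\leq g}(\tau-\tau_i).
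\]
It follows that $J_i=O(\rho)$ and $F'(s_i)=O(1/\rho)$ for $i\leq g$. It also follows that
\[
\varepsilon^2/|\rho|^2\longrightarrow\bar\varepsilon^2:=\int_\C\psi(\bar F(\tau))^2\,d^2\tau.
\]
Indeed, on $|\tau|\leq|a/2\rho|$ the integrand is dominated by a multiple of $(1+|\tau|)^{-3g/2}$, and the rest of the plane contributes $O(|a/\rho|^{2-3g/2})$. In particular $\delta=O(\rho)$.

For $i\leq g$, the last term of~\eqref{integralformula} is thus $o(1)$ in the logarithmic frame. By Lemma~\ref{expansion}, replacing $n\,ds_i$ by $da$ changes the other term by $O(\rho\cdot\rho\cdot af\cdot\rho^{g-2})=O(f)$. As $da=-ma\dlog f$ and $a\rho^g=1$, we get
\[
\Psi(s_i)\det(dx_i)=-m\dlog f\wedge\bigl((\delta/\rho)\wedge(\wedge^{g-1}\bar\theta)\bigr)+o(1)
\qquad(i\leq g).
\]
So these $g$ algebraic forms have at most logarithmic poles along $\Sigma$, with a common residue $R$, and $|R|\leq C\bar\varepsilon\,|\wedge^{g-1}\bar\theta|$. On $\mathcal D=\Sigma\times\Aff^1_\tau$ we have $w=\bar F(\tau)$, and Lemma~\ref{expansion} gives
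\[
g(\wedge^{g-1}\bar\theta)\wedge d\tau=(\wedge^{g-1}\bar\omega)\wedge dw.
\]
By Lemma~\ref{estimates}(ii), $R$ is square integrable, hence holomorphic. The decomposition group permutes our $g$ forms, so $R$ descends to the residue field of~$\nu|_K$. This field is ruled by Proposition~\ref{types}, so $R=0$. Therefore $\Psi(s)$ has no pole along~$D$.
\end{proof}

\section{The classification}
\label{sec6}

We shall use Theorem~\ref{euler} to show that a polar divisor can exist only on~$E_6^3$. We then construct a map of degree $4$ on this threefold, and collect the results in Theorem~\ref{main}.

Let $H\cong\C^g$ be the space of monic polynomials of degree $n$ whose roots sum to zero. We let $\C^*$ act on $H$ by scaling the roots of $F-w_1$. By Theorem~\ref{euler}, the map $S'\dashrightarrow H$ given by $F$ takes $Z$ to $1/n$ times the generator of this action. Since there is a polar divisor, $F$ is not constant, so $Z\neq0$. By Lemma~\ref{zeta} and Proposition~\ref{periods}, $1/6$ is an eigenvalue of $r$, and $n$ is $4$ or~$5$.

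\subsection*{Integrating the vector field}
\begin{lemma}\label{dominant}
The map $S'\dashrightarrow H$ is dominant.
\end{lemma}
\begin{proof}
Otherwise $F$ is constant along a curve $\Gamma$ through a general point of~$S'$. Let $\mathbf H$ be the local system of the $H^1(X_w,\C)$. Restriction to the curves $\Gamma\times\{t\}$ is a nonzero map from $F^*\mathbf H$ to a constant local system on an open subset of the $t$-line. So there is a nonzero map $\mathbf H\to F_*\C$. Its image is a subrepresentation of the permutation representation of the monodromy group of~$F$. The loop at infinity is an $n$-cycle, so by Proposition~\ref{periods} we have $n=4$, and its eigenvalues on the image are among~$\pm i$. The group is then cyclic of order $4$ or dihedral of order $8$, and it acts faithfully on the image. Hence all critical values of $F$ lie in $\C\setminus U$. Only finitely many points of $H$ have this property, so $F$ is constant on $S'$, a contradiction.
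\end{proof}

\begin{lemma}\label{isotrivial}
We have $w_1\neq0$, $W=V^*$, $\mathcal L_{\mathcal Z}\omega=-r\omega$ and $\Pi=(w-w_1)^{-r}\Pi_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{dominant}, the critical points $c_1,\dots,c_g$ of $F$ are distinct, and the critical values $u_k$ are local coordinates at a general point of~$S'$. The $c_k$ are the eigenvalues of $Q$; let $\pi_k$ be the corresponding projectors. By~\eqref{normalized}, $du_k=-F''(c_k)\eta\pi_k\theta$. As $\pi_k$ has rank one, $\pi_k\theta$ is a multiple of $du_k$, and so
\[
\omega^W=\sum_k\frac{\theta^W(\partial/\partial u_k)\,du_k}{t-c_k}.
\]
Now $Zu_k=u_k-w_1$ and $\mathcal Z(t-c_k)=(t-c_k)/n$, while $\mathcal L_Z\theta^W=d\zeta=(1/n-r)\theta^W$. Hence $\mathcal L_{\mathcal Z}\omega^W=-r\omega^W$. Transporting cycles by the local flow gives $(w-w_1)\Pi'=-r\Pi$.

If $w_1=0$, then $\mathcal Z$ is tangent to $X_0$, and Cartan's formula makes $\omega^W$ the differential of a rational function on~$A$. This is absurd. So $\mathcal A$ has good reduction at $0$, and on $X_0$ the components of $\omega^W$ are pulled back from invariant forms on the fibre~$\mathcal A_0$. They are therefore holomorphic, and $\dim W\leq g$.
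\end{proof}

Let $\widetilde H$ be the normalization of $H$ in $K(\lambda)$. By~\eqref{interp}, $\theta$ is regular along each of its divisors.

\begin{lemma}\label{coframe}
Let $\Sigma$ be a prime divisor of $\widetilde H$, along which $F$ has at least two simple roots and $\theta|_\Sigma$ has rank $g-1$. Then $\theta$ is a coframe at a general point of~$\Sigma$.
\end{lemma}
\begin{proof}
By~\eqref{minors}, $dx_i|_\Sigma$ has rank $g-1$ for one of the simple roots~$s_i$. So $x_i$ maps $\Sigma$ onto a divisor of $A$, which is not polar because $F$ is regular. At this valuation, $K(\lambda,s_i)$ is unramified over $K(\lambda)$, as the root is simple. It is also unramified over the function field of $A$, as the divisor is not polar. So $dx_i$ is a coframe, and $n\det\theta=F'(s_i)\det(dx_i)$ does not vanish.
\end{proof}

\begin{proposition}\label{flow}
The general fibre $X_w$ is birational to $A$, and $e^{-2\pi ir}$ is the linear part of an automorphism of~$A$.
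\end{proposition}
\begin{proof}
Let $\Sigma\subset\widetilde H$ lie over a prime divisor which is not $\C^*$-invariant. In an eigenbasis for $r$, and homogeneous coordinates on $H$, the entries and the determinant of the matrix of $\theta$ are homogeneous algebraic functions. Their zeros and poles lie over invariant divisors, so this matrix is regular and invertible along~$\Sigma$. The critical values of $F$ are distinct along $\Sigma$ for the same reason, so $F$ has at least $n-2$ simple roots. Lemma~\ref{coframe} now shows that $\widetilde H\to H$ is \'etale along~$\Sigma$.

By purity of the branch locus, $\widetilde H\to H$ is \'etale over an invariant dense open set. There the flow of $Z$ is complete, and consists of algebraic automorphisms. So the flow of $\mathcal Z$ for time $T$ is a birational map of $Y$ which multiplies $w-w_1$ by $e^T$ and $\omega$ by~$e^{-Tr}$. Since $w_1\neq0$, this proves the first claim. For the second, take $T=2\pi i$.
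\end{proof}

\subsection*{Excluding two distinct exponents}
\begin{proposition}\label{pure}
The endomorphism $r$ is the scalar~$1/6$.
\end{proposition}
\begin{proof}
Otherwise $g=3$, and both $1/6$ and $1/4$ occur. Put $G=F-w_1$, with roots $e_1,\dots,e_4$, and let $\mathfrak D\subset H$ be its discriminant locus. For $\mu\in\{1/6,1/4\}$, the integrals $\int_{e_k}^{e_{k+1}}G^{-\mu}\,dt$ span a local system $\mathbf E_\mu$ on $H\setminus\mathfrak D$. We use the following classical facts; see~\cite[Section~1]{Looijenga}.
\begin{enumerate}
\item[(a)] $\mathbf E_\mu$ has rank $3$, and consists of functions homogeneous of degree $1-4\mu$ in the~$e_k$. It contains the constants if $\mu=1/4$.
\item[(b)] Near a general point of $\mathfrak D$, with local equation $u$, it has a basis $I_0,I_1,I_2$, where $I_0$ is $u^{1/2-\mu}$ times a unit, and $I_1,I_2$ are holomorphic with linearly independent restrictions to~$\mathfrak D$.
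\item[(c)] $\mathbf E_{1/6}$ is irreducible. (It is the reduced Burau representation on four strands at a primitive sixth root of unity.)
\end{enumerate}

We first show that a component of $\theta$ on which $r=\mu$ has a primitive in~$\mathbf E_\mu$. On a line $\{y\}\times\Aff^1$, the corresponding component of $x$ is holomorphic away from the~$e_k$. By Lemma~\ref{isotrivial}, it is $G^{-\mu}$ times an abelian integral of the first kind on a cyclic cover of the line. So it is $O(|G|^{-\mu})$ near the $e_k$, and its branches differ by constant multiples of~$G^{-\mu}$. By~\eqref{primitive}, after subtracting such a multiple when $\mu=1/6$, one branch is $z/t+O(t^{-2})$ at infinity, where $dz$ is our component of~$\theta$. This branch extends to the complement of an arc through the~$e_k$. Shrinking a large circle onto the arc gives $z\in\mathbf E_\mu$.

Let $B_\mu\subset\mathbf E_\mu$ be the span of these primitives. By~(b), a loop $\sigma$ around $\mathfrak D$ has order $3$ on $\mathbf E_{1/6}$ and order $4$ on $\mathbf E_{1/4}$. Its conjugates generate the fundamental group. Using $\sigma^4$ and $\sigma^9$, we see that the determinations of $B_{1/6}$ and $B_{1/4}$ near a general point of $\mathfrak D$ can be chosen independently.

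By~(c), we can choose $B_{1/6}$ not to be $\sigma$-stable. Then some element of it involves $I_0$, but $I_0\notin B_{1/6}$, so restriction to $\mathfrak D$ is injective on~$B_{1/6}$. We can also choose $B_{1/4}$ so that some element involves~$I_0$. Otherwise its elements would be single-valued holomorphic functions of degree zero on $H$, hence constant.

With these choices, $\theta|_{\mathfrak D}$ has rank~$2$. If $\dim B_{1/6}=2$, this is because we have two linearly independent functions on $\mathfrak D$ of the same positive degree. If $\dim B_{1/6}=1$, then $B_{1/4}$ and the constants span~$\mathbf E_{1/4}$. We then have a nonzero function of positive degree and a nonconstant function of degree zero.

Our determination corresponds to a divisor $\Sigma$ of $\widetilde H$ over $\mathfrak D$, whose ramification index $e$ is divisible by~$12$. Each of $u$, $u^{1/3}$, $u^{1/4}$ vanishes to order at least $3$ in the local parameter $u^{1/e}$, so $\theta$ is not a coframe along~$\Sigma$. But $F$ has simple roots at a general point of $\mathfrak D$, because $w_1\neq0$. This contradicts Lemma~\ref{coframe}.
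\end{proof}

We can now remove the assumption that $\Phi\in K$.

\begin{proposition}\label{polarcase}
If there is a polar divisor, then $A\cong E_6^3$.
\end{proposition}
\begin{proof}
Suppose first that $\Phi\in K$. By Propositions~\ref{flow} and~\ref{pure}, $A\cong E_6^g$, and $g$ is $3$ or~$4$. By Proposition~\ref{flow}, we may replace $F$ by $F-w$ for a general~$w$. By Lemma~\ref{expansion}, the same valuation and disc then still give a polar divisor, and now $\bar F$ has simple roots.

Theorem~\ref{euler} gives $Zs_i=s_i/n+w_1/F'(s_i)$. So $Za=a/n+O(\rho)$, and $Z\log f=-1/(mn)+o(1)$. Since $\theta(Z)=\zeta$,
\[
\zeta\wedge\theta_2\wedge\dots\wedge\theta_g
=\Bigl(-\frac1{mn}+o(1)\Bigr)\,\theta_1\wedge\dots\wedge\theta_g.
\]
From $n\det\theta=F'(s_1)\det(dx_1)$, the last wedge product has valuation exactly $1-m/g$. This is the sum of the lower bounds in Lemma~\ref{expansion}. Also $f\partial_f\zeta=(1/n-1/6)\theta_1$, the exponents of $\zeta$ lie in $-m+\Z$, and $m\neq1$ by~\eqref{mj}. So
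\[
\zeta=\frac{1/n-1/6}{1-m}\,\theta_1+o(f^{1-m}).
\]
Comparing the two formulas gives $mn=6$. By~\eqref{mj}, $g$ divides $6$, and so $g=3$.

In general, this argument applies to the cover in Lemma~\ref{cover}. A generator of the Galois group of $K(\Phi)/K$ preserves $\omega$, and multiplies $w$ by a root of unity $\epsilon$ of order $[K(\Phi):K]$. So $\omega$ has the same period lattice on $X_w$ and on~$X_{\epsilon w}$. By Lemma~\ref{isotrivial}, $|\epsilon w-w_1|=|w-w_1|$ for general~$w$. As $w_1\neq0$, we get $\epsilon=1$, and the cover is trivial.
\end{proof}

\subsection*{An explicit map of degree four}
The notation in the next proof is independent of what precedes it. The equations express that three points of $E_6$ lie on three sections of an elliptic surface $y^2=x^3+(\text{a quartic in }t)$.

\begin{proposition}\label{example}
There is a dominant rational map $E_6^3\dashrightarrow\PP^3$ of degree~$4$.
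\end{proposition}
\begin{proof}
Write $E_6$ as $y^2=x^3+1$. The line of slope $\lambda$ through $(x,y)$ meets the curve again in two points, given by a quadratic equation with discriminant
\[
D(\lambda)=\lambda^4-6\lambda^2x+8\lambda y-3x^2.
\]
So the function field of $E_6^3$ is $\C(x,y,\lambda_1,\lambda_2,v_1,v_2)$, with $v_k^2=D(\lambda_k)$. Consider the equations
\begin{equation}\label{system}
z_k^2+3z_0^2=8\lambda_k,\qquad z_kv_k=4\lambda_kc-3z_0(\lambda_k^2+x)\qquad(k=1,2)
\end{equation}
in the unknowns $z_0,z_1,z_2,c$. Eliminating $c$ and the scale of the $z_k$ leaves a line $\sum A_kz_k=0$ and a conic $\sum C_kz_k^2=0$ in $\PP^2$, where
\begin{align*}
(A_0,A_1,A_2)&=\bigl(3(\lambda_2-\lambda_1)(x-\lambda_1\lambda_2),\ \lambda_2v_1,\ -\lambda_1v_2\bigr),\\
(C_0,C_1,C_2)&=\bigl(3(\lambda_2-\lambda_1),\ \lambda_2,\ -\lambda_1\bigr).
\end{align*}
Expanding gives $\sum A_k^2/C_k=\lambda_1\lambda_2(\lambda_1-\lambda_2)^3$. The discriminant of the intersection is therefore
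\[
-C_0C_1C_2\sum A_k^2/C_k=-3\lambda_1^2\lambda_2^2(\lambda_1-\lambda_2)^4,
\]
a nonzero square. So the two points of intersection are distinct and rational over the function field of~$E_6^3$.

Let $\mathbf k$ be the algebraic closure of $\C(\lambda_1,\lambda_2)$. Neither $D(\lambda_k)$ is a square in $\mathbf k(x,y)$, since a square root would have only a double pole at the origin, and so would be a polynomial in~$x$. Nor are they proportional. Hence the $A_k$ are linearly independent over $\mathbf k$, and neither point of intersection is defined over~$\mathbf k$. Each point thus gives a solution of~\eqref{system}, unique up to sign, with $z_0,z_1,z_2$ algebraically independent. We obtain two dominant maps from $E_6^3$ to the rational variety $\C^3/\{\pm1\}$.

Fix a general $(z_0,z_1,z_2)$. It determines the $\lambda_k$, and its preimages under the two maps give distinct solutions $(x,y,c)$ of $y^2=x^3+1$ and
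\begin{equation}\label{fibre}
\bigl(4\lambda_kc-3z_0(\lambda_k^2+x)\bigr)^2=z_k^2D(\lambda_k)\qquad(k=1,2).
\end{equation}
The equations~\eqref{fibre} are invariant under the action of $t\in\C$ by
\[
(x,y,c)\mapsto(x+z_0t,\ y+ct+t^2,\ c+2t).
\]
For $x=0$ they read $\lambda_k(4c-3z_0\lambda_k)^2=z_k^2(\lambda_k^3+8y)$, and eliminating $y$ gives a quadratic equation in~$c$. So there are at most two orbits of solutions. On each, $y^2=x^3+1$ is a monic quartic equation in~$t$. The degrees of our two maps therefore sum to at most~$8$. Each is at least $4$ by~\cite{AP}, so both are~$4$.
\end{proof}

\subsection*{The main results}
\begin{theorem}\label{main}
Let $A$ be a complex abelian variety of dimension $g\geq3$. There is a dominant rational map of degree $g+1$ from $A$ to a variety with no holomorphic forms if and only if $A$ is isomorphic to
\[
E_4^3,\qquad E_6^3\qquad\text{or}\qquad E_6^5.
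\]
In the first and last cases, every such map is birationally the quotient by the group of scalar automorphisms, for a suitable origin.
\end{theorem}
\begin{proof}
Necessity, and the last assertion, follow from Propositions~\ref{cyclic} and~\ref{polarcase}. A scalar of order $g+1$ fixes no nonzero form of positive degree, so the two quotients have no holomorphic forms. The case of $E_6^3$ is Proposition~\ref{example}.
\end{proof}

\begin{corollary}\label{maincor}
Let $A$ be a complex abelian variety of dimension~$g$.
\begin{enumerate}
\item If $g=3$, then $\irr(A)=4$ when $A$ is isomorphic to $E_4^3$ or $E_6^3$, and $\irr(A)\geq5$ otherwise.
\item If $g\geq4$ and $A\not\cong E_6^5$, then $\irr(A)\geq g+2$.
\item We have $\irr(E_6^5)=6$ if and only if the quotient of $E_6^5$ by its scalar automorphisms is rational.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{main} and Proposition~\ref{example} with the bound $\irr(A)\geq g+1$ of~\cite{AP}, and with the rationality of $E_4^3/\langle i\rangle$ proved in~\cite{CT}.
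\end{proof}

Since a product of two elliptic curves has degree of irrationality $3$ by~\cite{HJY,Lee}, a product of three elliptic curves which is not isomorphic to $E_4^3$ or $E_6^3$ has degree of irrationality $5$ or~$6$. Our method does not decide between these values, because Proposition~\ref{pencil} is special to degree $g+1$.

\end{document}
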